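\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Diagonals of a regular polygon, by hand]{Counting the Intersection
Points of the Diagonals of a Regular Polygon by Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Poonen--Rubinstein formulas for the numbers of intersection
points and of regions made by the diagonals of a regular $n$-gon, without
machine computation. Concurrent triples are counted through a symmetry
of the concurrency equation. Points on four or more diagonals are found by
separating the even vertices from the odd ones.
\end{abstract}

\maketitle

\section{Introduction}

Let $I(n)$ be the number of points inside a regular $n$-gon that lie on at
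least two diagonals, and let $R(n)$ be the number of regions into which the
diagonals divide it. Any four vertices give one crossing, so the problem is to
account for the points where three or more diagonals meet. Write $\delta_m$
for $1$ if $m\mid n$ and for $0$ otherwise.

\begin{theorem}\label{points}
For $n\ge3$,
\begin{align*}
I(n)={}&\binom n4+\frac{-5n^3+45n^2-70n+24}{24}\,\delta_2-\frac{3n}2\,\delta_4
 +\frac{-45n^2+262n}6\,\delta_6\\
&+n\,(42\delta_{12}+60\delta_{18}+35\delta_{24}-38\delta_{30}-82\delta_{42}
 -330\delta_{60}\\
&\qquad-144\delta_{84}-96\delta_{90}-144\delta_{120}-96\delta_{210}).
\end{align*}
\end{theorem}

\begin{theorem}\label{regions}
For $n\ge3$,
\begin{align*}
R(n)={}&\binom n4+\binom{n-1}2+\frac{-5n^3+42n^2-40n-48}{48}\,\delta_2
 -\frac{3n}4\,\delta_4+\frac{-53n^2+310n}{12}\,\delta_6\\
&+n\,(\tfrac{49}2\delta_{12}+32\delta_{18}+19\delta_{24}-36\delta_{30}
 -50\delta_{42}-190\delta_{60}\\
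&\qquad-78\delta_{84}-48\delta_{90}-78\delta_{120}-48\delta_{210}).
\end{align*}
\end{theorem}

Both theorems are due to Poonen and Rubinstein~\cite{PR}. As they recount,
Bol~\cite{Bol} had solved the problem in 1936 by a long enumeration, with some
wrong coefficients, and Heineken~\cite{Hei} and Harborth~\cite{Har} later
treated special cases; see also Rigby~\cite{Rig}. The proof in~\cite{PR} first
classifies the 107 minimal vanishing sums of at most twelve roots of unity.
A series of Mathematica computations then finds the concurrent triples and the
ways in which four, five and six diagonals can meet. This gives the shape of
the formula, whose coefficients are fitted to machine counts for polygons with
up to 420 sides.

The proof below uses none of these computations and no result of~\cite{PR}.
Two observations replace them.
\begin{enumerate}
\item The concurrency equation is symmetric in six roots of unity, and each
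nondegenerate solution has essentially one arrangement in which the diagonals
meet \emph{inside} the polygon. So triples can be counted without testing
inequalities or listing configurations.
\item Among four concurrent diagonals there is always a pair to which the
other two are attached in a simple way, and the parities of the endpoints tell
us which pair. So we never have to overlay arbitrary triples, nor to treat
five, six or seven diagonals separately.
\end{enumerate}
Case analysis remains, but all of it is on the page. The outside inputs are
the theorems of Mann~\cite{Mann} on six roots of unity and of
W\l odarski~\cite{Wlo} on four cosines, stated in Section~\ref{six}.

Several ideas are borrowed. The passage from Ceva's condition to twelve roots
of unity is that of~\cite{PR}, as is the use of Euler's formula. Sorting a
relation into cosets is the method of \cite{Mann,CJ,PR}.
Proposition~\ref{list} is a compressed form of the classification of triples
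in \cite{Bol,PR}; compare the table of cosine relations deduced
from~\cite{PR} in~\cite{KKPR}, a paper that also exploits a hidden symmetry of
its equation. Lemma~\ref{ratios} is Myerson's theorem~\cite{Mye}. The
automorphism of Section~\ref{four} is a standard tool for finding torsion
points on curves~\cite{BS}; for torsion points on graphs of M\"obius maps
see~\cite{Hub}.

Throughout, the vertices are the $n$-th roots of unity $\mu_n$, and
$\omega=e^{2\pi i/3}$, $\zeta=e^{2\pi i/5}$. Leaving the center aside, let
$nT$ be the number of triples of diagonals with a common interior point, and
let $na_k$ be the number of interior points on exactly $k$ diagonals.
We shall compute $T$, and $a_k$ for $k\ge4$.

\section{Which triples are concurrent?}

A \emph{sextet} is a multiset $\cS=\{x_1,\dots,x_6\}$ of roots of unity with
\[
\prod x_j=1,\qquad \sum x_j\in\mathbb R,\qquad x_ix_j\ne1\quad(i\ne j).
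\]
Its \emph{level} is the order of the group generated by the $x_ix_j$,
$i\neq j$. This group contains all $x_j^2$ and $x_i/x_j$. The \emph{weight} of
$\cS$ is its number of orderings divided by $720$.

\begin{prop}\label{weight}
The number of triples of diagonals with a common interior point, the center
included, is $3n$ times the total weight of the sextets of level dividing $n$.
\end{prop}

\begin{proof}
Let six vertices cut the circle into the consecutive fractions $U,X,V,Y,W,Z$.
By the trigonometric form of Ceva's theorem, the chords joining opposite
vertices are concurrent if and only if
\begin{equation}\label{ceva}
\sin\pi U\,\sin\pi V\,\sin\pi W=\sin\pi X\,\sin\pi Y\,\sin\pi Z.
\end{equation}
So the number of triples is $n/6$ times the number of solutions
of~\eqref{ceva} in positive multiples of $1/n$ with sum $1$. Define
$\beta_1,\beta_2,\beta_3$ and $\gamma_4,\gamma_5,\gamma_6$ by
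\begin{equation}\label{angles}
\begin{aligned}
2\pi(U,V,W)&=(\beta_2+\beta_3,\ \beta_3+\beta_1,\ \beta_1+\beta_2),\\
2\pi(X,Y,Z)&=(\gamma_5+\gamma_6,\ \gamma_6+\gamma_4,\ \gamma_4+\gamma_5).
\end{aligned}
\end{equation}
These six angles have sum $\pi$, and $|\beta_i|+|\gamma_j|<\pi$. Put
$x_j=e^{i\beta_j}$ for $j\le3$ and $x_j=-e^{i\gamma_j}$ for $j\ge4$. By the
identity
\begin{equation}\label{sines}
\sin a+\sin b+\sin c-\sin(a+b+c)
 =4\sin\tfrac{a+b}2\,\sin\tfrac{b+c}2\,\sin\tfrac{c+a}2,
\end{equation}
equation~\eqref{ceva} says that $\sum x_j$ is real. Thus solutions map
injectively to ordered sextets of level dividing $n$ in which the first three
members have larger real parts than the last three.

Conversely, take a sextet $\cS$ of level dividing $n$. Write
$x_j=e^{i\beta_j}$ with $|\beta_1|\le\dots\le|\beta_6|\le\pi$, and let $s_j$
be the sign of $\beta_j$. For $i<j$ the number
$\sin\frac12(\beta_i+\beta_j)$ is nonzero and has sign $s_j$. Hence for
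$\beta_i,\beta_j,\beta_k$ with $i<j<k$, the right side of~\eqref{sines} has
the sign $s_j$ of the middle angle. For two complementary triples the left
sides add up to zero. The splittings $123|456$, $134|256$ and $125|346$
therefore give
\[
s_2=s_3=-s_4=-s_5 .
\]
In particular $|\beta_3|<|\beta_4|$. A sextet coming from a solution has
$s_2=+$. If $s_2=+$, choose $\gamma_j=\beta_j\pm\pi$ with
$|\gamma_j|=\pi-|\beta_j|$. Then~\eqref{angles} defines positive multiples of
$1/n$. Their sum is an odd integer because $\prod x_j=1$, and it is less than
$3$ because $\beta_i+\gamma_j<\pi$. So it is $1$, and we have a solution.

Complex conjugation reverses $s_2$. Hence exactly one ordered sextet in
$2\binom63=40$ comes from a solution, and $\frac n6\cdot\frac{720}{40}=3n$.
\end{proof}

Section~\ref{off} needs the same equation in terms of endpoints. The line
through the vertices $a,b$ is
\begin{equation}\label{line}
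z+ab\,\bar z=a+b.
\end{equation}
Given three chords $a_jb_j$, put $p_j=a_jb_j$ and $r^2=p_1p_2p_3$. The
determinant of their three equations is $\pm r\sum(x-x^{-1})$, where $x$ runs
over the three pairs
\begin{equation}\label{pairs}
(a_1p_2/r,\ b_1p_2/r),\qquad(a_2p_3/r,\ b_2p_3/r),\qquad(a_3p_1/r,\ b_3p_1/r).
\end{equation}
These six numbers have product $1$. The product of two of them is a ratio
$p_i/p_j$ or a ratio of endpoints of different chords. So three concurrent
diagonals give a sextet of level dividing $n$, divided into pairs. Conversely,
six numbers with product $1$ and pairwise products in $\mu_n$, divided into
pairs, determine six vertices up to rotation. If their sum is real, the
determinant vanishes.

\section{Zero as a sum of six cosines}\label{six}

We use the following two results.

\smallskip\noindent\textbf{Mann's theorem}~\cite{Mann}.
\emph{If at most six roots of unity have sum zero and no proper subsum
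vanishes, then they are a rotation of $\mu_2$, $\mu_3$, $\mu_5$ or
$H=\{\zeta,\zeta^2,\zeta^3,\zeta^4,-\omega,-\omega^2\}$.}

\smallskip\noindent\textbf{W\l odarski's theorem}~\cite{Wlo}
(see also \cite{CJ} and \cite[Lemma~4.1]{GW}).
\emph{Suppose the real parts of four roots of unity have sum zero. Up to
inverting some of them and negating all of them, they are $\{\pm z,\pm z'\}$,
or $\{z,\omega z,\omega^2z,i\}$, or have the arguments, in degrees,}
\begin{gather*}
W_1=(60,72,144,90),\quad W_2=(0,72,144,120),\quad W_3=(36,48,168,120),\\
W_4=(108,96,24,120),\quad
W_5=(60,\tfrac{360}7,\tfrac{720}7,\tfrac{1080}7).
\end{gather*}

\begin{prop}\label{list}
Up to sign, a sextet is either \emph{trivial}, that is, of the form
$\{\pm a,\pm b,\pm c\}$, or belongs to one of the families
\begin{align*}
F_1&=\{t,\ \omega t,\ \omega^2t,\ t^3,\ -\omega t^{-3},\ -\omega^2t^{-3}\},\\
F_2&=\{-s^2,\ -\omega s^2,\ -\omega^2s^2,\ s^{-3},\ -s^{-3},\ 1\},\\
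F_3&=\{\omega s^2,\ \omega^2s^2,\ -s^{-2},\ s^{-1},\ -s^{-1},\ 1\},
\end{align*}
or is \emph{sporadic}. The sporadic sextets have the following levels and
total weights.
\[
\begin{array}{c|ccccccc}
\text{level}&30&42&60&84&90&120&210\\ \hline
\text{weight}&36&24&88&32&16&32&16
\end{array}
\]
Those of level not divisible by $4$ are of two kinds. Either, up to sign and
with $\tau$ of order $15$, they are
\[
S_1=\{\tau,\tau,\tau^7,\tau^{10},-\tau^2,-\tau^9\}\quad\text{or}\quad
S_2=\{\tau^2,\tau^8,\tau^{11},\tau^{14},-1,-\tau^{10}\},
\]
or the $ix_j$ lie in $\mu_{630}$ and exactly one or five of them have even
order.
\end{prop}

\begin{proof}
Put $y_j=ix_j$. The conditions become $\sum\Re y_j=0$, $\prod y_j=-1$ and
$y_iy_j\ne-1$. Inverting $y_j$ replaces $x_j$ by $-1/x_j$. A coset of $\mu_3$
with some members inverted can be written as $\{z,\omega z,\omega^2z\}$ or as
$\{z^{-1},\omega z,\omega^2z\}$. All counts below include negatives, and
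weights are $1$ unless stated otherwise.

\medskip\noindent\emph{Case 1: two real parts cancel.}
The two members are $z$ and $-z$, and the product condition determines $z^2$
from the other four, to which W\l odarski's theorem applies. His first family
gives the trivial sextets. His second gives $F_2$ and $F_3$, one for each form
of the coset. Each choice of inversions and of overall sign in $W_1,\dots,W_5$
gives one sextet. We get $32,16,32,32,32$ sextets, of levels
$120,30,60,60,84$ respectively.

\medskip\noindent\emph{Case 2: no two real parts cancel, but three have sum
zero.} Adjoining $i$ shows that each of the two triples is, up to inversions,
a coset of $\mu_3$ or $\pm(60,72,144)$. Two cosets of the same form violate
$y_iy_j\neq-1$, and two of different forms give $F_1$. Two triples of the
second kind have a product of odd order if their signs agree, and cancel in
pairs otherwise.

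If there is one triple of each kind, there are $16$ choices for the second,
and the product condition determines $z^3$ or $z$, according to the form of
the coset. This gives $16$ sextets of level $90$ and $16$ of level $30$. The
latter have weight $\frac12$, since they repeat a member of order $5$ or $10$.

\medskip\noindent\emph{Case 3: no two or three real parts have sum zero.}
Remove the member $\pm i$, if there is one. What remains is a set $\cY$ of
five or six members whose real parts have sum zero, with no vanishing proper
subsum. Call $\cY$ \emph{split} if its sum is zero after some inversions.

\smallskip\noindent\emph{Split sets.} By Mann's theorem $\cY$ comes from
$z\mu_5$ or $zH$ by inverting $h$ members. Replacing $z$ by $z^{-1}$, we may
assume that at most half are inverted.

For $z\mu_5$, the product condition with $h=0$ or $2$ puts $\pm i$ in $\cY$,
which is excluded. For $h=1$ we may let $z$ be the inverted member. Then
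$z^3=\pm i$ and $z\ne\pm i$, which gives the four sextets $\pm S_2$.

For $zH$, let $g$ be the product of the inverted elements of $H$. The
condition is $z^{6-2h}=-g^2$, and $g^2$ has odd order, so $h\ne3$. If $h=0$,
then $\cY$ contains $\pm i$ or a cancelling pair. If $h=1$, we get $6\cdot4=24$
sextets of level $60$. If $h=2$, then $z=\pm ig$. Again $\cY$ contains $\pm i$
or a cancelling pair, unless the inverted elements have orders $5$ and $6$.
That leaves the $16$ sextets $\pm S_1$, of weight $\frac12$.

\smallskip\noindent\emph{Sets that are not split.}
Let $L$ be the least even integer with $\cY\subset\mu_L$, and let $p\mid L$ be
prime. Sort the terms of $\sum_{\cY}(y+y^{-1})=0$ into cosets of $\mu_{L/p}$.
If $p^2\mid L$, the sum over each coset vanishes. If $p$ is odd and
$p^2\nmid L$, the relation reads $\sum_jf_j\xi^j=0$, where $\xi$ has order $p$
and each $f_j$ is a sum of elements of $\mu_{L/p}$. Then all the $f_j$ have the
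same value $c$.

A coset that differs from its inverse cannot be nonempty with sum zero, since
it would involve all of $\cY$ and split it. Hence $L$ has no odd square factor
and $c\neq0$. Using cosets of $\mu_{L/4}$ in the same way, we get $8\nmid L$.
If $4\mid L$, the two cosets of $\mu_{L/2}$ give separate relations, so only
one occurs. Thus $\cY\subset\eta\mu_{2m}$ with $\eta\in\{1,i\}$ and $m$ odd and
squarefree. Also $m>3$, since a minimal relation among
$\pm\frac12,\pm1,\pm\frac{\sqrt3}2$ has at most three terms.

Let $p\geq5$ be the largest prime factor of $m$. The value $c=f_0$ is real, and
we may assume $c>0$. Let $n_j\ge1$ be the number of members of $\cY$ in the
classes $\pm j$, for $0\le j<p/2$. For $j\ne0$ the sum $f_j$ has $n_j$ terms,
and no subsum of it vanishes. If $\eta=1$, the product condition shows that
\begin{equation}\label{parity}
\cY\text{ has six members, an odd number of which have even order.}
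\end{equation}

Suppose $p=5$. The terms of $f_1$, and those of $f_2$, lie among three
consecutive elements of $\eta\mu_6$. If $\eta=i$, each of these sums has
arguments $(30,-30)$ or $\pm(90,-30,-30)$, because $n_1+n_2\le5$. So
$c=\sqrt3$, $n_0=1$, and each of $f_1,f_2$ is a group of terms with sum
$e^{\pi i/6}$ plus a group with sum $e^{-\pi i/6}$. Inverting the second groups
splits $\cY$, a contradiction. If $\eta=1$, then $f_1$ and $f_2$ consist of
ones and of pairs $-\omega,-\omega^2$, so $c$ is $1$ or $2$. The values
$2\Re y$ in class $0$ are then $(1)$, $(2,-1)$, $(2)$ or $(1,1)$. Only the
first has the parity required by~\eqref{parity}, and it leaves at most five
members.

Suppose $p\ge7$. Then $n_j=1$ for some $j\ne0$, so $c=1$ and $\eta=1$. For
$j\ne0$ we have $n_j\le3$, and by Mann's theorem $f_j$ is the single term $1$
or the pair $-\omega,-\omega^2$. There are too many classes if $p\ge13$. If
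$p=11$, class $0$ is $-\omega^{\pm1}$ and $\prod y_j\neq-1$. So $p=7$. The
real parts in class $0$ have sum $\frac12$. By W\l odarski's theorem
and~\eqref{parity}, their arguments are, up to sign, $(60)$, $(36,48,168)$ or
$(108,96,24)$. The product condition now fixes the inversions:
\begin{gather*}
\{\xi,\ -\omega\xi^3,\ -\omega^2\xi^3,\ -\omega'\xi^2,\ -\omega'\xi^{-2},\
 -\omega'\},\qquad\omega'=\omega^{\pm1},\\
\{\xi,\xi^2,\xi^4\}\ \text{ together with }\ \pm(-36,48,168)\ \text{ or }\
 \pm(108,96,-24),
\end{gather*}
where $\xi$ is any element of order $7$. With negatives, these are $24$
sextets of level $42$ and $16$ of level $210$.

The explicit descriptions show that the sporadic sextets found are distinct,
lie in none of the families, and are of the kinds asserted. The total weight
is $16+8+4+8=36$ at level $30$, and $32+32+24=88$ at level $60$.
\end{proof}

\section{The number of concurrent triples}

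Every sextet has even level, so no three diagonals meet when $n$ is odd.
\emph{In this section and the next two, $n$ is even.}

The trivial sextets correspond to the solutions of~\eqref{ceva} in which
$(X,Y,Z)$ is a permutation of $(U,V,W)$. There are $\binom{n/2-1}2$ choices of
$(U,V,W)$, of which $e=\frac{n-2}4-\frac12\delta_4$ have $U=V$ and $\delta_6$
have $U=V=W$. So there are $6\binom{n/2-1}2-9e+4\delta_6$ such solutions.
Multiply by $n/6$ and remove the $\binom{n/2}3$ triples of diameters. The
contribution to $T$ is
\[
\frac{5n^2-48n+76}{48}+\frac34\delta_4+\frac23\delta_6 .
\]

The three families occur only when $6\mid n$. Each depends on one parameter
$v$, as in Table~\ref{fam}; note that $-F_1$ is again in the family $F_1$.

\begin{table}[ht]\small
\begin{tabular}{c|c|c|c|c|c}
&$v$&sum&not a sextet&weight below $1$&duplicate\\ \hline
$F_1$&$t^3\in\mu_{2n/3}$&$v+\bar v$&$1,2,4$&$8$ ($\frac14$), $12$ ($\frac12$)
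 &$3,6$ (in $\pm F_2$)\\
$F_2$&$s^6\in\mu_{n/6}$&$1$&$1,2$&$5$ ($\frac12$)&\\
$F_3$&$s^2\in\mu_{n/2}$&$1-v-\bar v$&$1,2,3$&$9,12$ ($\frac12$)
 &$4$ (in $F_2$), $6$ (trivial)
\end{tabular}
\medskip
\caption{The families. The last three columns list orders of $v$.}\label{fam}
\end{table}

The columns ``not a sextet'' and ``weight'' come from solving $x_ix_j=1$ and
$x_i=x_j$. There are no further duplicates, for the following reasons. In $F_1$
and $F_3$ the sum determines $v^{\pm1}$, and no sextet equals its conjugate.
In $F_2$ the antipodal pair determines $v$. A sextet $F_1$ contains $\pm1$ only
when $v$ has order $3$ or $6$, and a sextet $F_3$ contains $-1$ only when $v$
has order $6$. Comparing sums settles the remaining overlaps. So for $6\mid n$
the families contribute the weights
\begin{align*}
F_1&:\quad 2n/3-4-3\delta_{12}-6\delta_{18},\\
\pm F_2&:\quad 2\,(n/6-1-\delta_{12}-2\delta_{30}),\\
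\pm F_3&:\quad 2\,(n/2-3-3\delta_{12}-3\delta_{18}-4\delta_{24}).
\end{align*}
Adding the sporadic weights and applying Proposition~\ref{weight}, we obtain,
for all $n\geq3$,
\begin{equation}\label{T}
\begin{aligned}
T={}&\tfrac{5n^2-48n+76}{48}\,\delta_2+\tfrac34\delta_4
 +(6n-\tfrac{106}3)\delta_6-33\delta_{12}-36\delta_{18}-24\delta_{24}\\
&+96\delta_{30}+72\delta_{42}+264\delta_{60}+96\delta_{84}+48\delta_{90}
 +96\delta_{120}+48\delta_{210}.
\end{aligned}
\end{equation}

\section{Four or more diagonals: points on an axis}\label{on}

A \emph{representation} of $\rho\in(0,1)$ is an expression
$\rho=\sin a/\sin b$ with $a,b\in\Q\pi$ and $0<a<b\le\pi/2$.

\begin{lemma}[Myerson~\cite{Mye}]\label{ratios}
A number with more than one representation appears in Table~\ref{rat}, or is
\begin{equation}\label{double}
2\cos s=\frac{\sin2s}{\sin s}=\frac{\sin(\pi/2-s)}{\sin(\pi/6)}
\qquad(0<s<\pi/2,\ \ s\ne\pi/6,\ \pi/3)
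\end{equation}
or the reciprocal of this. It has no representations other than those shown.
Different $s$ give different $\rho$, except for the pairs
$15^\circ,75^\circ$ and $36^\circ,72^\circ$.
\end{lemma}

\begin{table}[ht]\small
\begin{tabular}{c|l}
$N$&\\ \hline
$30$&$1{:}2=4{:}9=5{:}14\ (s=1)$;\quad $2{:}3=5{:}8=7{:}14\ (s=7)$;\\
&$2{:}5=3{:}8=4{:}13\ (s=13)$;\quad $4{:}5=8{:}11=9{:}14\ (s=11)$;\\
&$3{:}5=5{:}9=6{:}12\ (s=6,12)$\\ \hline
$30$&$1{:}4=2{:}9$;\ \ $2{:}7=3{:}14$;\ \ $3{:}4=8{:}13$;\ \ $8{:}9=11{:}14$;\ \
 $1{:}3=3{:}11$;\ \ $7{:}9=9{:}13$\\ \hline
$42$&$2{:}3=9{:}16$;\ \ $2{:}9=3{:}16$;\ \ $3{:}4=10{:}15$;\ \ $3{:}10=4{:}15$;\ \
 $8{:}9=15{:}20$;\ \ $8{:}15=9{:}20$\\ \hline
$60$&$3{:}4=16{:}27$;\ \ $3{:}16=4{:}27$;\ \ $8{:}9=21{:}28$;\ \ $8{:}21=9{:}28$;\ \
 $5{:}6=18{:}25$;\ \ $5{:}18=6{:}25$
\end{tabular}
\medskip
\caption{Here $a{:}b$ means $\sin a/\sin b$, in units of $\pi/N$. Only the
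first five numbers are of the form~\eqref{double}, with the $s$ shown.}
\label{rat}
\end{table}

\begin{proof}
Two representations give
$\cos(b'-a)-\cos(b'+a)=\cos(b-a')-\cos(b+a')$, so W\l odarski's theorem applies.
His first family gives only equal representations, and his second
gives~\eqref{double}. Each $W_k$ can be divided into two pairs in three ways.
Sorting the resulting fifteen identities by ratio gives the table.
\end{proof}

Consider the point at distance $\rho$ from the center on a ray through a vertex
or through the midpoint of a side. A chord of half-arc $\pi/2-a$, making an
angle $b$ with the ray, passes through it when $\rho=\sin a/\sin b$. This chord
is a diagonal exactly when $a,b\in(\pi/n)\Z$ and the integer $(b-a)n/\pi$ is
even for a vertex ray, odd for a midpoint ray. Each such representation gives
two diagonals, or one if $b=\pi/2$. A vertex ray adds a diameter.

So a point on four or more diagonals needs two representations. For each number
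in Lemma~\ref{ratios}, as soon as two representations lie in $(\pi/n)\Z$, all
do, and they have the same parity. That number then gives $n$ points. With two
representations and $b<\pi/2$, they lie on four diagonals in the odd case and on
five in the even case.

In~\eqref{double} we need $6\mid n$ and $s=j\pi/n$, and the parity is that of
$j$. If $12\nmid n$ there are $(n-6)/4$ values of each parity. If $12\mid n$
there are $n/4$ odd values and $n/4-3$ even ones. In that case $15^\circ$ and
$75^\circ$ give the same point, and $45^\circ$ has one diagonal fewer; these
three values are even exactly when $24\mid n$.

If $30\mid n$, four values of $s$ acquire a third representation, and two more
merge into one point on seven diagonals. The second block of Table~\ref{rat}
replaces these six values by six numbers of the same parities. The last two
blocks are odd exactly when $n/N$ is odd. Hence the points on the axes
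contribute
\begin{equation}\label{axis}
\begin{aligned}
\text{to }a_4&:\ \tfrac{n-6}4\delta_6-\tfrac12\delta_{12}+3\delta_{24}
 +6(\delta_{42}-\delta_{84})+6(\delta_{60}-\delta_{120}),\\
\text{to }a_5&:\ \tfrac{n-6}4\delta_6-\tfrac32\delta_{12}-2\delta_{24}
 +6\delta_{84}+6\delta_{120},\\
\text{to }a_6&:\ 4(\delta_{30}-\delta_{60}),\qquad\qquad
\text{to }a_7:\ \delta_{30}+4\delta_{60},
\end{aligned}
\end{equation}
and nothing to $a_k$ for $k\ge8$.

\section{Four or more diagonals: points off the axes}\label{off}

Call an interior point \emph{skew} if it lies on at least four diagonals and on
no axis of symmetry. Its orbit under the symmetries of the polygon has $2n$
points. Two diagonals of equal length are exchanged by a reflection, so
\begin{equation}\tag{$*$}
\text{the diagonals through a skew point have distinct lengths, and none is a
diameter.}
\end{equation}
On the other hand, a point of an axis, other than the center, that lies on at
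least four diagonals lies on two of equal length. By Lemma~\ref{ratios} its
diagonals have at most three lengths apart from a diameter. So four concurrent
diagonals satisfying $(*)$ meet at a skew point.

\begin{prop}\label{skew}
There are $nq_4$ skew points on exactly four diagonals, $nq_5$ on exactly five,
and no others, where
\[
q_4=(n/3-2)\delta_6-2\delta_{12}-4\delta_{18}+28\delta_{60},\qquad
q_5=4\delta_{42}.
\]
\end{prop}

Call the vertex $e^{2\pi ik/n}$ even or odd according to $k$. A diagonal has
type $E$, $O$ or $M$ if its endpoints are both even, both odd, or mixed.
Rotation by one step exchanges $E$ and $O$. We prove the proposition first for
$4\nmid n$, and then pass from $n/2$ to $n$.

\subsection{The case $n\equiv2\pmod4$}

Every vertex is $\pm g$ with $g\in G=\mu_{n/2}$, and the sign is $+$ for the
even ones. We write $G$ additively, inside $\Q/\Z$. It has odd order, so we
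can divide by $2$. The letter $w$ stands for either of $\pm\frac13$, and $\tau$
for any element of order $15$.

A diagonal whose endpoints have $G$-parts $g,g'$ has \emph{direction} $g+g'$
and \emph{span} $g-g'$. For type $M$ we take $g$ from the even endpoint; for the
other types the span is defined up to sign. Condition $(*)$ says that the
spans are nonzero, and that they are distinct up to sign among the $M$'s and
among the other diagonals.

Take two crossing diagonals of the same type, with spans $\ell_1,\ell_2$ and
with directions differing by $u\ne0$. Let a third diagonal, of span $\ell$, pass
through their common point. In~\eqref{pairs} the $G$-parts of the three pairs
have differences $\pm\ell_1,\pm\ell_2,\pm\ell$, and those of the third pair have
sum $u$. We can also read off the signs, since $p_j$ has sign $-$ just for type
$M$. Up to exchanging $E$ and $O$ they are as follows.
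\begin{itemize}
\item For $EEE$ the sextet lies in $\pm G$, and all signs agree.
\item For $EEO$ and $EMM$ it lies in $\pm G$, and the signs divide $4+2$. The
minority is the $O$ pair, or one member of each $M$ pair.
\item For $EEM$ and $MMM$ it lies in $\pm iG$, and the signs divide $3+3$. Just
the $M$ pairs have mixed signs.
\item For $EOM$ it lies in $\pm iG$, and the signs divide $5+1$.
\end{itemize}
By Proposition~\ref{list}, $EEE$ does not occur, and the sextets of patterns
$4+2$ and $3+3$ have the $G$-parts below. We shall never need the pattern $5+1$.
\[
\begin{array}{ll@{\qquad}ll}
F_1&(t,t+w,t-w,3t\mid-3t+w,-3t-w)&S_1&(1,1,7,10\mid2,9)\,\tau\\
F_2&(2s,2s+w,2s-w,-3s\mid-3s,0)&S_2&(2,8,11,14\mid0,10)\,\tau\\
F_3&(2s+w,2s-w,-s,0\mid-2s,-s)\\[3pt]
F_1&(t,t+w,t-w\mid3t,-3t+w,-3t-w)\\
\text{trivial}&(z_1,z_2,z_3\mid z_1,z_2,z_3),\quad z_1+z_2+z_3=0
\end{array}
\]
Tables~\ref{EE} and~\ref{MM} list the ways of dividing these into pairs that do
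not violate $(*)$ identically. By the remarks after~\eqref{pairs}, each row is
also sufficient for the third diagonal to exist.

\medskip\noindent\emph{Case 1: the point lies on two $E$'s or two $O$'s.}
By rotation we take two $E$'s. They must fit Table~\ref{EE} in at least two
ways.

\begin{table}[ht]\small
\begin{tabular}{c|c|c|c|c|c}
row&sextet&third type&$\ell_1,\ \ell_2$&$u$&$\ell$\\ \hline
I&trivial&$M$&$\ell_1+\ell_2=3u$&$u$&$\ell_1-\ell_2$\\
II&$F_1$&$M$&$w,\ 3u+w$&$u$&$2u+w$\\
III&$F_2$&$O$&$w,\ 5s$&$3s$&$3s$\\
IV&$F_3$&$O$&$3s+w,\ 2s-w$&$3s$&$s$\\
V&$S_2$&$O$&$3\tau,\ 6\tau$&$5\tau$&$5\tau$
\end{tabular}
\medskip
\caption{Third diagonals through the crossing of two $E$'s. Each of
$\ell_1,\ell_2,u,\ell$ is taken up to sign.}\label{EE}
\end{table}

\emph{Two $M$'s.} Rows I and II each supply at most one diagonal. A pair fits
row II exactly when it fits row I and has a span $\pm w$. So we get a
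one-parameter family, with $E$-spans $w,\ 3u+w$ and $M$-spans $2u+w,\ 3u-w$.

\emph{An $O$ and an $M$.} Now row I holds in any case. With row III it gives
$14s=\pm w$, and these are precisely the pairs of the family with $u$ of order
$7$. With row IV it gives $9s=\pm5s$ or $9s=\pm(s+2w)$, so $7s=0$ or $5s=-w$.
With row V it gives $\ell_1=\pm\ell_2$, against $(*)$.

\emph{Two $O$'s.} Rows III and V both have $\ell=\pm u$, so one of the two rows
is IV. Rows IV and III together force $u=\pm w$, and then row III violates
$(*)$. Rows IV and V together give $s$ order $9$, whereas $2s-w$ must have order
$5$. Suppose row IV holds for $(s,w)$ and $(s',w')$, with $3s=3s'$ and
$s\ne s'$. Every way of matching the spans forces $u=0$, except
$2s-w=-(3s+w')$. So $5s=w-w'$. As $5s=0$ would give $\ell_1=-\ell_2$, we get
$5s=-w$ again.

It remains to see which of these pairs really cross. After a reflection,
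$w=\frac13$. The $E$'s of the family can be rotated to $\{\frac13,\frac23\}$
and $\{2u-\frac13,\frac13-u\}$. They cross when
$u\in(\frac13,\frac12)\cup(\frac23,\frac56)$, which holds for $n/6-1$ elements
of $G$. Among these, $(*)$ fails just for $u=\frac49,\frac79,\frac25,\frac45$,
and there is a fifth diagonal just for $u=\frac37,\frac57$.

The $E$'s of row IV can be rotated to $\{0,3s+w\}$ and $\{s,w-s\}$. For
$7s=0$ they cross just when $s=\frac27$ or $\frac37$, and $(*)$ holds there.
For $5s=-w$ we have $s=\frac2{15},\frac8{15},\frac{11}{15},\frac{14}{15}$, and
they never cross.

So Case 1 gives $(n/6-1)\delta_6-2\delta_{18}-2\delta_{30}$ orbits of points on
four diagonals, and $2\delta_{42}$ orbits on five.

\medskip\noindent\emph{Case 2: the point lies on at most one $E$ and at most one
$O$.} Then it lies on two $M$'s. Put $\ell_\pm=\ell_1\pm\ell_2$. If the third
diagonal is an $E$, the majority member of the first pair exceeds the minority
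member by $\ell_1$, and in the second pair by $-\ell_2$. For an $O$ both signs
are reversed. This gives Table~\ref{MM}.

\begin{table}[ht]\small
\begin{tabular}{c|c|c|c|c|c}
row&sextet&third type&$\ell_-$&$\pm\ell_+$&$\pm\ell$\\ \hline
1&$F_1$&$E$&$2u$&$w$&$u/2$\\
2&$F_3$&$E$&$2u$&$u+w$&$u$\\
3&$F_1$ and $F_3$&$E$&$5u$&$u+w$&$w$ and $3u+w$\\
4&$F_3$&$E$&$5u$&$3u+w$&$3u-w$\\
5&$F_2$&$E$&$-7u$&$3u+w$&$5u$\\
6&$F_3$&$E$&$-7u$&$u+w$&$u$\\
7&$F_2$&$E$&$u/2$&$2u$&$w$\\ \hline
8&$S_1$&$E$&$-3u$&$7u$&$6u$\\
9&$S_1$&$E$&$\pm3u$&$4u$&$6u$\\
10&$S_2$&$E$&$9u$&$2u$ or $7u$&$3u$\\ \hline
11&trivial&$M$&$\pm3u$&any&$\ell_+$\\
12&$F_1$&$M$&$\pm w$&$2u$&$u/2$\\
13&$F_1$&$M$&$\pm(3u+w)$&$u+w$&$2u-w$
\end{tabular}
\medskip
\caption{Third diagonals through the crossing of two $M$'s. In rows 8--10,
$u$ has order $15$. For type $O$, negate $\ell_-$ in rows 1--10.}\label{MM}
\end{table}

Row 3 belongs to Case 1. Indeed it supplies two $E$'s, and they are different,
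since $3u=0$ or $3u=w$ would make the $M$'s violate $(*)$. We discard it.

\emph{There cannot be both an $E$ and an $O$.} Suppose first that both come
from rows 1--7, with $\ell_-=ku=-k'u$. Then $(k+k')u=0$, so $u$ has order
$5,7,11$ or $13$. Comparing $\ell_+$ shows that the rows are equal, or are 2 and
6, or are 4 and 5. In the first two cases the $E$ and the $O$ have the same span
up to sign. In the last, $k+k'=-2$ and $u=0$. When $u$ has order $15$, the order
of $\ell_-$ is $5$ in rows 8--10 and is $3$ or $15$ in rows 1--7. Within rows
8--10, opposite values of $\ell_-$ again give equal spans.

So there are at least three $M$'s, and we may assume that there is no $O$.

\emph{Suppose three $M$'s have a sextet $F_1$.} Two of them fit row 12. Their
spans are $u\pm w$ up to sign, so $3u\ne0$. For a further diagonal, the
condition $\ell_-=\pm w$ leaves row 4 with $u$ of order $15$, rows 5 and 6 with
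order $21$, and rows 11 and 13 with order $9$. Row 11 repeats a span, since then
$2u=-(u\pm w)$. The condition $\ell_+=\pm2u$ rules out rows 5, 6 and 13. This
leaves
\[
\text{(a)}\quad\text{rows 12 and 4:}\quad u\text{ of order }15,\quad
\ell_-=5u,\quad\ell_+=\pm2u.
\]

\emph{Suppose every three $M$'s have a trivial sextet.} By row 11 there are then
just three $M$'s, and hence one $E$. Each pair of $M$'s has $\ell_-=\pm3u$ and
also fits one of rows 1--10. This leaves rows 1, 2, 5, 6, 7 with $5u=0$, row 7
with $7u=0$, and rows 8 and 9. Recall that the spans of the pair are
$(\ell_+\pm\ell_-)/2$ and that the third $M$ has span $\pm\ell_+$. In rows 2, 6
and 9 two of these agree up to sign. In rows 5 and 7, the case $5u=0$ makes a
span vanish. In row 8 one $M$ has span $\pm5u=\pm w$. The other two then have
$\ell_+=\pm w$, so they fit row 1. This leaves
\begin{align*}
&\text{(b)}\quad\text{rows 11 and 1:}\quad u\text{ of order }5,\quad
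 \ell_-=2u,\quad\ell_+=\pm w;\\
&\text{(c)}\quad\text{rows 11 and 7:}\quad u\text{ of order }7,\quad
 \ell_-=4u,\quad\ell_+=\pm2u.
\end{align*}

Up to symmetry the two $M$'s are $\{0,\frac12+\ell_1\}$ and
$\{g,\frac12+g+\ell_2\}$, where $g=(u+\ell_-)/2$. Reflecting, or exchanging the
two, we may change the signs of $u$ and $\ell_+$. So these are all the
possibilities, written in the $30$-gon for (a) and (b) and in the $14$-gon
for (c):
\[
\begin{array}{lllll}
\text{(a)}&\{0,7\},\{6,3\}&\{0,29\},\{12,21\}&\{0,13\},\{24,27\}
 &\mathbf{\{0,19\},\{12,21\}}\\
\text{(b)}&\{0,11\},\{24,23\}&\mathbf{\{0,17\},\{18,11\}}\\
\text{(c)}&\{0,13\},\{12,3\}&\{0,5\},\{10,13\}&\{0,11\},\{8,9\}
\end{array}
\]
Only the two bold pairs cross. Their four diagonals subtend $11,9,7,8$ and
$13,7,5,6$ sides of the $30$-gon, so both points are skew. Thus Case 2 gives
$2\delta_{30}$ orbits of points on four diagonals. Since each orbit has $2n$
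points, Proposition~\ref{skew} follows for $n\equiv2\pmod4$.

\subsection{The case $4\mid n$}\label{four}

The field $\Q(\mu_n)$ has an automorphism that fixes the even vertices and
negates the odd ones. Write an intersection point as $P=P_0+P_1$, where $P_0$
is fixed and $P_1$ is negated. Equation~\eqref{line} separates into two parts.
They say that an $E$ through $P$ passes through $P_0$ and is parallel to $P_1$,
and that an $O$ passes through $P_1$ and is parallel to $P_0$. For an $M$ with
even endpoint $a$ and odd endpoint $b$ they say that
\begin{equation}\label{triangle}
P_0/a+\bar P_1b=1.
\end{equation}

If $P$ is skew and $P_1=0$, no $M$ passes through $P$, and an $O$ would be a
diameter. So these points are exactly the skew points of the $(n/2)$-gon of even
vertices, with the same diagonals. The case $P_0=0$ gives those of the odd
vertices. Together they contribute $q_k(n/2)$ to $q_k(n)$.

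Now let $P_0P_1\ne0$. There is at most one $E$ and at most one $O$. There are at
most two $M$'s, since~\eqref{triangle} describes a triangle with sides
$|P_1|,|P_0|,1$ on a fixed base. So a skew point has exactly these four
diagonals. Let $A,B,C$ be the angles opposite those three sides, and let
$D\in(0,\pi)$ be the angle between $P_0$ and $P_1$. Then
\[
|P_0|=\frac{\sin B}{\sin C},\quad|P_1|=\frac{\sin A}{\sin C},\quad
\arg a=\arg P_0\mp A,\quad\arg b=\arg P_1\mp B.
\]
Hence $A,B,C,D$ are multiples of $2\pi/n$, and $D-C$ is an odd multiple. The
law of cosines shows that $|P|<1$ exactly when $C+D>\pi$. The $E$ and the $O$
lie at distances $|P_0|\sin D=\sin B'$ and $|P_1|\sin D=\sin A'$ from the
center, where $A'$ and $B'$ are acute multiples of $2\pi/n$. Thus
\begin{equation}\label{three}
\frac{\sin A}{\sin A'}=\frac{\sin B}{\sin B'}=\frac{\sin C}{\sin D},\qquad
A+B+C=\pi,\qquad C+D>\pi.
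\end{equation}
Conversely, such angles define a point on exactly four diagonals. Their lengths
are distinct exactly when $A\ne B$. So the orbits we seek correspond to the
solutions of~\eqref{three} with $\{A,B\}$ an unordered pair of distinct angles.
The common ratio is not $1$, because $D-C$ is an odd multiple. We can therefore
read the solutions from Lemma~\ref{ratios}.

Suppose the triangle is isosceles, say $C=A$. Then $D=\pi-A'$ with $A'<A$, and
$\sin B'/\sin A'=2\cos A$. One solution is $A'=\pi/6$. It requires $12\mid n$
and an angle $A\in(\pi/6,\pi/2)$, $A\neq\pi/3$, that differs from $\pi/6$ by an
odd multiple of $2\pi/n$. This gives $(n/12-1)\delta_{12}+\delta_{24}$ orbits.
The other solutions come from the first block of Table~\ref{rat}. In units of
$\pi/30$ they are $(A,A')=(7,2)$, $(13,8)$, $(6,3)$ and $(12,9)$.

Suppose the triangle is scalene. Then~\eqref{three} gives three different
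representations. So $A,B,C$ are, up to supplements, the three numerators or the
three denominators of an entry in the first block. Four triangles arise:
\[
\begin{array}{c|cccc}
\text{angles}&1,4,25&2,5,23&5,8,17&5,11,14\\
\text{their partners}&2,9,14&3,8,14&2,3,4&4,8,9\\ \hline
\text{choices of }(C,D)&2&2&3&3
\end{array}
\]
Here $C$ is one of the angles, $D$ is its partner or the supplement of its
partner, and $C+D>30$.

In all $4+10$ of these solutions the angles generate $(\pi/30)\Z$ and $D-C$ is
odd. So they occur exactly when $n$ is an odd multiple of $60$. We conclude that
$q_5(n)=q_5(n/2)$ and
\[
q_4(n)=q_4(n/2)+(n/6-2)\delta_{12}+2\delta_{24}+28(\delta_{60}-\delta_{120}).
\]
The formulas of Proposition~\ref{skew} satisfy these recurrences, which completes
its proof. \qed

\section{The formulas for points and regions}

Adding~\eqref{axis} and Proposition~\ref{skew}, we get for all $n\geq3$
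\begin{align*}
a_4&=\tfrac{7n-42}{12}\delta_6-\tfrac52\delta_{12}-4\delta_{18}+3\delta_{24}
 +6\delta_{42}+34\delta_{60}-6\delta_{84}-6\delta_{120},\\
a_5&=\tfrac{n-6}4\delta_6-\tfrac32\delta_{12}-2\delta_{24}+4\delta_{42}
 +6\delta_{84}+6\delta_{120},\\
a_6&=4\delta_{30}-4\delta_{60},\qquad a_7=\delta_{30}+4\delta_{60},\qquad
a_k=0\quad(k\ge8).
\end{align*}
The number of pairs of diagonals that cross away from the center is
$K=\binom n4-\binom{n/2}2\delta_2$.

\begin{proof}[Proof of Theorem~\ref{points}]
For $k=2,\dots,7$ the number $1-\binom k2+2\binom k3$ equals $0,0,3,11,26,50$.
Summing over the intersection points other than the center gives
\[
I(n)=\delta_2+K-2nT+n\,(3a_4+11a_5+26a_6+50a_7).
\]
Substituting~\eqref{T} and the values of the $a_k$ yields the theorem.
\end{proof}

For example, $n=30$ gives $T=306$ and $(a_4,a_5,a_6,a_7)=(14,6,4,1)$. So
$I(30)=1+27300-18360+7860=16801$.

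\begin{proof}[Proof of Theorem~\ref{regions}]
Let $k_P$ be the number of diagonals through the intersection point $P$. The
figure is a plane graph with $n+I(n)$ vertices and $\binom n2+\sum k_P$ edges.
By Euler's formula, $R(n)=\binom{n-1}2+\sum(k_P-1)$. Since
$k-1=\binom k2-\binom k3+\binom{k-1}3$, we get
\[
R(n)=\binom{n-1}2+\Bigl(\frac n2-1\Bigr)\delta_2+K-nT
 +n\,(a_4+4a_5+10a_6+20a_7),
\]
and the same substitution finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} F. Beukers and C. J. Smyth, \emph{Cyclotomic points on curves},
Number Theory for the Millennium I, A K Peters, 2002, 67--85.

\bibitem{Bol} G. Bol, \emph{Beantwoording van prijsvraag no.~17}, Nieuw Arch.
Wisk. \textbf{18} (1936), 14--66.

\bibitem{CJ} J. H. Conway and A. J. Jones, \emph{Trigonometric diophantine
equations (On vanishing sums of roots of unity)}, Acta Arith. \textbf{30}
(1976), 229--240.

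\bibitem{GW} T. Grubb and C. Woll, \emph{Cyclotomic points and algebraic
properties of polygon diagonals}, arXiv:1910.10325.

\bibitem{Har} H. Harborth, \emph{Diagonalen im regul\"aren $n$-Eck}, Elem. Math.
\textbf{24} (1969), 104--109.

\bibitem{Hei} H. Heineken, \emph{Regelm\"assige Vielecke und ihre Diagonalen},
Enseign. Math. (2) \textbf{8} (1962), 275--278.

\bibitem{Hub} D. Hubbard, \emph{Roots of unity and projective equivalence},
arXiv:2410.17412.

\bibitem{KKPR} K. S. Kedlaya, A. Kolpakov, B. Poonen and M. Rubinstein,
\emph{Space vectors forming rational angles}, arXiv:2011.14232.

\bibitem{Mann} H. B. Mann, \emph{On linear relations between roots of unity},
Mathematika \textbf{12} (1965), 107--117.

\bibitem{Mye} G. Myerson, \emph{Rational products of sines of rational angles},
Aequationes Math. \textbf{45} (1993), 70--82.

\bibitem{PR} B. Poonen and M. Rubinstein, \emph{The number of intersection
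points made by the diagonals of a regular polygon}, SIAM J. Discrete Math.
\textbf{11} (1998), 135--156.

\bibitem{Rig} J. F. Rigby, \emph{Multiple intersections of diagonals of regular
polygons, and related topics}, Geom. Dedicata \textbf{9} (1980), 207--238.

\bibitem{Wlo} L. W\l odarski, \emph{On the equation
$\cos\alpha_1+\cos\alpha_2+\cos\alpha_3+\cos\alpha_4=0$}, Ann. Univ. Sci.
Budapest. E\"otv\"os Sect. Math. \textbf{12} (1969), 147--155.

\end{thebibliography}

\end{document}
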